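\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[]{A central limit theorem for the number of loops in the critical planar random-cluster model}
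\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The number of loops in the critical random-cluster model is a non-local functional of a strongly dependent field. We prove that on a large square torus it is asymptotically Gaussian for every cluster weight $q\in[1,4]$, including the range in which the specific heat diverges. The variance is of volume order and its leading constant is the second derivative of Baxter's free energy. We also obtain Gaussian concentration and convergence of all exponential moments. The proof uses the free energy to bound a conditional variance which increases with scale, and crossing estimates to show that macroscopic scales contribute nothing further.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
\subsection{Motivation}
The random-cluster model is a dependent percolation model which includes Bernoulli percolation ($q=1$) and encodes the Ising and Potts models ($q=2,3,\dots$). In the plane, a configuration can be described by the loops which separate its open clusters from its dual clusters. At criticality each loop carries weight $\sqrt q$, so the number of loops plays the role of the energy of the model.

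The free energy of the critical model has been known for fifty years, and in the physics literature its derivatives in $q$ are used to compute the cumulants of the loop count. This suggests that the count is Gaussian with an explicit variance. However the free energy determines the logarithm of the partition function of an $L\times L$ system only up to $o(L^2)$, whereas a central limit theorem (CLT) concerns terms of order one. The distinction matters. For honeycomb dimers on a torus the free energy is analytic near the uniform weights, yet the number of dimers of a given orientation has a discrete limit law, since it is determined by the winding numbers studied in \cite{bt09}.

The usual probabilistic methods also run into difficulty. The loop count is not a sum of local terms, the edges are dependent when $q>1$, and the edge covariances are not expected to be summable when $q\geq2$. In this work we prove the CLT, with the predicted variance, throughout the range $1\leq q\leq4$ in which the phase transition is continuous. We are not aware of an earlier proof for any $q>1$.

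\subsection{Related literature}\hfill

\underline{Exact computations:} Temperley and Lieb \cite{tl71} and Baxter \cite{bax73} computed the critical free energy from Lieb's solution of the six-vertex model \cite{lie67}. The correspondence between the two models was put in geometric form in \cite{bkw76}, and a complete proof of the six-vertex formula is given in \cite{dkkmt22}. For percolation, the resulting mean and variance, together with their finite-size corrections, were studied in \cite{zfa97,kz98}.

\underline{Distributional limits:} For $q=1$, the number of clusters satisfies a CLT at every edge density, including the critical one \cite{zha01,pen01}. These proofs use martingales built from independent edges. For dependent models the standard tool is Newman's theorem for associated fields with summable covariances \cite{new80}, which was applied to percolation in \cite{cg84}. Garet \cite{gar03} proved CLTs for non-critical random-cluster and Potts models.

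\underline{Critical behaviour:} Crossing estimates for $1\leq q\leq4$ were established in \cite{dst17} and scaling relations in \cite{dm22}. The specific heat diverges at $q=2$ \cite{ons44}. Recent preprints obtain scaling limits for the six-vertex height function \cite{dklm26} and for the loops \cite{adhlm26,oai26}, and deduce that the specific heat exponent is positive for $2<q<4$ \cite{pei26}. These limits describe the macroscopic loops, which form a vanishing fraction of the total, and we do not use them.

\section{Main results}
Let $G=(V,E)$ be a finite graph. A configuration is a set $\omega\subseteq E$ of \emph{open} edges, and $k(\omega)$ denotes the number of \emph{clusters}, that is, connected components of $(V,\omega)$. If $\xi$ is a partition of a subset of $V$, then $k^\xi(\omega)$ is the number of clusters after the vertices in each class of $\xi$ have been identified. The critical random-cluster measure with boundary condition $\xi$ is
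\[
    \phi_G^\xi(\omega)\propto\sqrt q^{\,\lvert\omega\rvert+2k^\xi(\omega)}.
\]
This corresponds to the edge weight $\sqrt q/(1+\sqrt q)$, which is critical on $\Z^2$ \cite{bd12}. The superscripts $0$ and $1$ denote free and wired boundary conditions. We let $\T_{N,M}:=(\Z/N\Z)\times(\Z/M\Z)$, $\T_L:=\T_{L,L}$ and $\phi_L:=\phi^0_{\T_L}$, and we use the same symbol for a measure and its expectation.

The \emph{loops} of a configuration on a torus are the boundary components of a thin neighbourhood of $(V,\omega)$. We write $\ell(\omega)$ for their number. The neighbourhood has total genus zero or one, so by Euler's formula
\begin{equation}\label{e:euler}
    H(\omega)-2\leq\ell(\omega)\leq H(\omega),\qquad\text{where}\qquad H(\omega):=2k(\omega)+\lvert\omega\rvert-\lvert V\rvert.
\end{equation}
In particular $\phi_L(\omega)\propto e^{tH(\omega)}$, where $t:=\log\sqrt q$.

\subsection{The number of loops}
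For $e^t=2\cos\zeta$ with $\zeta\in[0,\pi/2)$, the free energy per vertex is
\begin{equation}\label{e:baxter}
    f(t)=4\log\frac{2\Gamma(5/4)}{\Gamma(3/4)}-4\int_0^\infty\frac{\tanh(\zeta x)\sinh(\zeta x)}{x(e^{2\pi x}-1)}\;dx
\end{equation}
(see Section~\ref{ss:free}). We set $\rho:=f'(t)$ and $\sigma^2:=f''(t)$. At $q=1$ these are approximately $0.1962$ and $0.1578$. At the endpoint $q=4$ we take the coefficients of the expansion \eqref{e:taylor} below, which are $\rho=1/3$ and $\sigma^2=11/45$.

\begin{theorem}\label{t:clt}
    Let $q\in[1,4]$ and $Z\sim\cN(0,1)$. Then $\sigma^2>0$ and the following hold under $\phi_L$ as $L\to\infty$.
    \begin{enumerate}
        \item (Mean and variance asymptotics) $\phi_L[\ell]=\rho L^2+o(L)$ and $L^{-2}\Var[\ell]\to\sigma^2$.
        \item (Distributional CLT)
        \[
            \frac{\ell-\rho L^2}{L}\overset{d}{\longrightarrow}\sigma Z.
        \]
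        \item (Exponential moments) For every $s\in\R$,
        \[
            \phi_L\Big[\exp\Big(s\,\frac{\ell-\rho L^2}{L}\Big)\Big]\longrightarrow e^{\sigma^2s^2/2}.
        \]
    \end{enumerate}
\end{theorem}

Along the way we prove a bound which holds on all scales of deviation:

\begin{theorem}[Gaussian concentration]\label{t:conc}
    For $q\in[1,4]$ there exist $c,C>0$ such that for all $L\geq3$ and $y\geq0$,
    \[
        \phi_L\big(\lvert\ell-\phi_L[\ell]\rvert>yL\big)\leq Ce^{-cy^2}.
    \]
\end{theorem}

\subsection{The number of clusters}
By \eqref{e:euler}, these results say that any anomalous fluctuations of the cluster count are exactly those of the edge count. The following is an immediate consequence of Theorem~\ref{t:clt}.

\begin{corollary}
    For $q\in[1,4]$, the variable $k+\lvert\omega\rvert/2$ is asymptotically Gaussian under $\phi_L$, with variance $(\sigma^2/4+o(1))L^2$. If $L^{-2}\Var[\lvert\omega\rvert]\to\infty$, then the correlation between $k$ and $\lvert\omega\rvert$ tends to $-1$.
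\end{corollary}

\subsection{Method of proof}
The argument has four steps.

\underline{Additivity:} We divide the torus into squares of side $r$ and condition on the connections which each square creates between its boundary vertices. The squares become independent, so $H$ is the sum of its conditional mean $W$ and a term satisfying a classical CLT with variance $v(r)$ per vertex. (Conditional centring has also been used to avoid mixing assumptions for Markov fields, see \cite{cj98}.) Jensen's inequality gives $v(r)\leq\sigma^2$, and $v(r)$ essentially increases with $r$. It therefore has a finite limit $v$.

\underline{Stabilisation:} The difference $v-v(r)$ bounds the variance created on all scales above $r$. We deduce that, for large $r$, the value of $W/L$ barely depends on the configuration in any given macroscopic box.

\underline{Gluing:} We show that a variable which is insensitive to every box is almost constant. This is the step which excludes topological sectors such as those of the dimer model. It is related in spirit to the block dynamics couplings of \cite{ls12,gl18}. Applied to $W$ it gives a CLT with variance $v$, and applied to $H$ it gives Theorem~\ref{t:conc}.

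\underline{Identification:} Finally we compare two bounds on partition functions, each accurate up to a constant factor. Crossing estimates give an upper bound at the parameter $t$, and positivity of the six-vertex transfer matrix gives a lower bound at $t+s/L$. For large $\lvert s\rvert$ these are compatible only if $v=\sigma^2$. The probabilistic estimates are all made at a single value of $q$.

\subsection{Discussion}
The formula for $f$ enters only through the existence of the second-order expansion \eqref{e:taylor}. Since $f$ is convex, the argument would give the CLT for almost every $q\in[1,4]$ without it.

Our results concern the torus. In a planar domain one would also have to control the fluctuations created near the boundary, which the bulk free energy does not detect. We also obtain no rate of convergence. For percolation the error in the mean is predicted to converge to a universal constant \cite{zfa97,kz98}, whereas we prove only that it is $o(L)$.

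\begin{question}
    Does the CLT hold in boxes with free or wired boundary conditions? Is $\phi_L[\ell]-\rho L^2$ bounded?
\end{question}

\section{Decoupling and the free energy}\label{s:prelim}
From now on $q\in[1,4]$ is fixed, $t=\log\sqrt q$, and $c,C>0$ denote constants which depend only on $q$ and may change between occurrences. We assume throughout that $L$ is large. Distances are measured in the sup-norm and $\Lambda_m:=[-m,m]^2\cap\Z^2$. An edge is \emph{inside} a set of vertices if both of its endpoints belong to the set, and \emph{outside} otherwise.

\subsection{Decoupling}
We use the domain Markov property, the FKG inequality and the comparison between boundary conditions without further comment (see \cite[Chapters 3 and 4]{gri06}). We also need the following standard coupling. If $G'$ is obtained from $G$ by deleting a set of vertices $R$, then one can couple $\tau'\sim\phi^0_{G'}$ and $\tau\sim\phi_G^0$ so that
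\begin{equation}\label{e:coupling}
    \tau'\subseteq\tau,\quad\text{and $\tau'=\tau$ on every edge with no endpoint connected to $R$ in $\tau$.}
\end{equation}
To see this, reveal one at a time the edges which touch the part of $\tau$ already known to be connected to $R$, using the same uniform variable for both configurations. When the exploration stops, both configurations have the free measure on the remaining graph.

Our probabilistic input is the following. The crossing estimate is property P5 of \cite{dst17}, rewritten using duality and the FKG inequality.

\begin{theorem}[{\cite[Theorems 3 and 4]{dst17}}]\label{t:rsw}
    The measures $\phi^0_{\Lambda_m}$ and $\phi^1_{\Lambda_m}$ converge to the same limit $\phi$, which has no infinite cluster. There exists $c_0>0$ such that for all $m\geq1$,
    \[
        \phi^1_{\Lambda_{2m}}(\Lambda_m\nleftrightarrow\partial\Lambda_{2m})\geq c_0.
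    \]
\end{theorem}

The consequences in the next lemma are well known for planar annuli (compare \cite[Theorem 5]{dst17}). We include a proof because we also need them for bands which wind around a torus.

Let $s\geq10$, and let $S$ be a non-empty set of vertices, in $\Z^2$ or in a torus with sides at least $2s$, which is covered by nine translates of $\Lambda_s$. Let $S^+$ be the graph induced by the vertices within distance $s$ of $S$, let $\partial S^+$ be the set of vertices at distance exactly $s$, and let $A$ be $S^+$ with the edges inside $S$ deleted. We write $\cA$ for the number of clusters of the configuration on $A$ which meet both $S$ and $\partial S^+$.

\begin{lemma}\label{l:decouple}
    There exists $\delta\in(0,1)$, depending only on $q$, such that:
    \begin{enumerate}
        \item for every partition $\xi$ of $S\cup\partial S^+$ and every integer $j\geq1$, $\phi_A^\xi(\cA\geq j)\leq(1-\delta)^j$;
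        \item for every partition $\xi$ of $\partial S^+$ and every event $F$ depending on the edges inside $S$,
        \[
            \delta\,\phi^0_{S^+}(F)\leq\phi^\xi_{S^+}(F)\leq\delta^{-1}\phi^0_{S^+}(F).
        \]
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $m:=\lfloor s/5\rfloor$. The vertices at distance $\lfloor s/2\rfloor$ from $S$ separate $S$ from $\partial S^+$. They can be covered by a bounded number of boxes $y+\Lambda_m$ centred at such vertices, and the boxes $y+\Lambda_{2m}$ avoid $S\cup\partial S^+$. If $y+\Lambda_m\nleftrightarrow y+\partial\Lambda_{2m}$ for every $y$, then $\cA=0$. By Theorem~\ref{t:rsw} and FKG, this proves (1) for $j=1$.

    For larger $j$, explore the clusters of $S$ one at a time. After each step, the law of the unexplored edges is dominated by the measure on $A$ in which all of $S\cup\partial S^+$ is wired. So the conditional probability of finding a further crossing cluster is at most $1-\delta$.

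    For (2), let $\eta$ be a partition of $S$ and define
    \[
        Z(\xi,\eta):=\sum_{\omega\subseteq E(A)}\sqrt q^{\,\lvert\omega\rvert+2k^{\xi\cup\eta}(\omega)}.
    \]
    The $\phi^\xi_{S^+}$-probability of a configuration $\alpha$ inside $S$ is proportional to $\sqrt q^{\,\lvert\alpha\rvert}Z(\xi,\eta)$, where $\eta$ is the partition induced by $\alpha$. Let $\psi:=\phi_A^0$ and $u_\xi:=q^{k^\xi-k}$, and define $u_\eta$ similarly. Both functions are increasing in $\omega$. Moreover $k^{\xi\cup\eta}+k\geq k^\xi+k^\eta$, with equality when $\cA=0$. Hence by FKG and (1),
    \[
        \psi[u_\xi]\psi[u_\eta]\leq\psi[u_\xi u_\eta]\leq\frac{Z(\xi,\eta)}{Z(0,0)}\leq\delta^{-1}\psi[\ind_{\cA=0}\,u_\xi u_\eta].
    \]
    Now condition on the clusters which meet $\partial S^+$. They determine $u_\xi$ and the event $\{\cA=0\}$. On this event $u_\eta$ depends only on the remaining edges, whose law is a free measure dominated by $\psi$. The last expectation above is therefore at most $\psi[u_\xi]\psi[u_\eta]$. Since $Z(0,0)\psi[u_\eta]=Z(0,\eta)$, we have shown that $Z(\xi,\eta)/(\psi[u_\xi]Z(0,\eta))\in[1,\delta^{-1}]$. Normalising gives (2).
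\end{proof}

\subsection{The free energy}\label{ss:free}
For $u\in\R$, let $Z_{N,M}(u):=\sum_\omega e^{uH(\omega)}$, where the sum is over configurations on $\T_{N,M}$. Opening an edge changes $H$ by $\pm1$. Cutting a torus into large squares therefore shows that
\[
    f(u):=\lim_{L\to\infty}L^{-2}\log Z_{L,L}(u)
\]
exists, and that the limit per vertex is the same for any sequence of toroidal quotients of $\Z^2$ whose shortest period diverges. The function $f$ is convex and Lipschitz.

Let $Z^{\mathrm{6V}}_{N,M}(u)$ be the partition function of the six-vertex model on the medial graph of $\T_{N,M}$, with weights $(1,1,\sqrt{2+e^u})$. The correspondence of Baxter, Kelland and Wu \cite{bkw76} states that
\begin{equation}\label{e:bkw}
    Z^{\mathrm{6V}}_{N,M}(u)=\sum_\omega e^{u(\ell(\omega)-\ell_{\mathrm{nc}}(\omega))}\,2^{\ell_{\mathrm{nc}}(\omega)},
\end{equation}
where $\ell_{\mathrm{nc}}$ is the number of non-contractible loops. (Write $e^u=2\cos\zeta$ with $\zeta$ possibly imaginary, orient the loops, and give each quarter turn the weight $e^{\pm i\zeta/4}$.) The identity holds on any toroidal quotient. Since $\ell_{\mathrm{nc}}$ is negligible compared with the volume, and there are two medial vertices for each vertex, $f$ is twice the six-vertex free energy. By \cite[Theorem 1]{dkkmt22}, with $g(x):=e^{-x}\tanh(x)/x$,
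\begin{equation}\label{e:lieb}
    \frac{f(u)}{2}=\begin{cases}
        \displaystyle\int_0^\infty\frac{\tanh(\zeta x)\sinh((\pi-\zeta)x)}{x\sinh(\pi x)}\;dx&\text{if }e^u=2\cos\zeta<2,\\[8pt]
        \displaystyle\int_0^\infty g(x)\;dx=2\log\frac{2\Gamma(5/4)}{\Gamma(3/4)}&\text{if }e^u=2,\\[8pt]
        \displaystyle\frac\zeta2+\zeta\sum_{j\geq1}g(j\zeta)&\text{if }e^u=2\cosh\zeta>2.
    \end{cases}
\end{equation}

\begin{lemma}\label{l:taylor}
    As $u\to0$,
    \begin{equation}\label{e:taylor}
        f(t+u)=f(t)+\rho u+\sigma^2u^2/2+o(u^2).
    \end{equation}
    Consequently $f(t+u)-f(t)-\rho u\leq Cu^2$ for all $u\in\R$, and $L^{-2}\phi_L[H]\to\rho$.
\end{lemma}
\begin{proof}
    The identity $\sinh((\pi-\zeta)x)/\sinh(\pi x)=e^{-\zeta x}-2\sinh(\zeta x)/(e^{2\pi x}-1)$ turns the first two lines of \eqref{e:lieb} into \eqref{e:baxter}. This is smooth in $\zeta$, which proves \eqref{e:taylor} for $q<4$.

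    For $q=4$, we use $\tanh y\sinh y=y^2-y^4/6+O(y^6e^{\lvert y\rvert})$ in \eqref{e:baxter}, and the Euler--Maclaurin formula in the third line of \eqref{e:lieb}, where $g(0)=1$, $g'(0)=-1$ and $g'''(0)=1$. These give
    \[
        f(\log2+u)=f(\log2)\mp\frac{\zeta^2}{6}+\frac{\zeta^4}{360}+O(\zeta^6),
    \]
    with the upper sign when $e^u=\cos\zeta$ and the lower sign when $e^u=\cosh\zeta$. In both cases $\mp\zeta^2=2u+2u^2/3+O(\lvert u\rvert^3)$. So \eqref{e:taylor} holds with $\rho=1/3$ and $\sigma^2=11/45$.

    The global bound follows because $f$ is Lipschitz. Finally, $L^{-2}\phi_L[H]$ is the derivative at $t$ of the convex function $L^{-2}\log Z_{L,L}$, and the limit $f$ is differentiable at $t$.
\end{proof}

We will need two finite-size bounds. The second holds at every parameter, and is a standard type of consequence of reflection positivity.

\begin{lemma}\label{l:finite_size}
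    We have $\log Z_{L,L}(t)\leq L^2f(t)+C$, and $\log Z^{\mathrm{6V}}_{L,L}(u)\geq L^2f(u)$ for all $u\in\R$.
\end{lemma}
\begin{proof}
    We omit the argument $t$ in the first part. Let $M\in\{L,2L\}$ and let $F_j$ be the event that all edges between columns $j$ and $j+1$ are closed. If $Z^{\mathrm{cyl}}$ is the partition function of the free cylinder with $L$ columns and circumference $M$, then
    \[
        \phi^0_{\T_{L,M}}(F_0)=\frac{Z^{\mathrm{cyl}}}{Z_{L,M}}\qquad\text{and}\qquad\phi^0_{\T_{2L,M}}(F_0\cap F_L)=\frac{(Z^{\mathrm{cyl}})^2}{Z_{2L,M}}.
    \]
    Apply Lemma~\ref{l:decouple}(2) with $S$ a pair of adjacent columns and $s=\lfloor L/4\rfloor$. Each of $\phi^0_{\T_{L,M}}(F_0)$, $\phi^0_{\T_{2L,M}}(F_0)$ and $\phi^0_{\T_{2L,M}}(F_L\mid F_0)$ is within a factor $\delta^{\pm1}$ of the same number. Hence $Z_{2L,M}\geq\delta^4Z_{L,M}^2$. Using this in both directions gives $Z_{2L,2L}\geq\delta^{12}Z_{L,L}^4$, and iterating yields the first bound.

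    For the second, cut the medial graph along the vertical lines $x\in1/4+\Z/2$, and record whether each arrow crossing a line points left or right. A vertex then acts on two adjacent arrows through the matrix
    \[
        (1)\oplus\begin{pmatrix}\sqrt{2+e^u}&1\\1&\sqrt{2+e^u}\end{pmatrix}\oplus(1),
    \]
    which is positive definite. Thus $Z^{\mathrm{6V}}_{N,M}=\mathrm{Tr}\,(V_1V_2)^N$, where $V_1$ and $V_2$ are tensor products of such matrices. The eigenvalues of $V_1V_2$ are positive, so $Z^{\mathrm{6V}}_{2N,M}\leq(Z^{\mathrm{6V}}_{N,M})^2$. By symmetry $Z^{\mathrm{6V}}_{2L,2L}\leq(Z^{\mathrm{6V}}_{L,L})^4$, and we iterate once more.
\end{proof}

To pass between these two partition functions we must control non-contractible loops. Let $N$ be the number of clusters containing a non-contractible cycle. Every loop borders one cluster, so $\ell_{\mathrm{nc}}\leq2N$. The next bound is analogous to one of Aizenman for spanning clusters \cite{aiz97}.

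\begin{lemma}\label{l:winding}
    For every $b>0$, $\sup_L\phi_L[e^{bN}]<\infty$.
\end{lemma}
\begin{proof}
    Fix a large integer $K$, let $s:=\lfloor L/K\rfloor$, and choose a maximal set of vertices $y$ at pairwise distances greater than $s$. There are at most $CK^2$ of them, and the boxes $y+\Lambda_s$ cover $\T_L$. Let $\cA_y$ be the variable $\cA$ for $S=y+\Lambda_s$. A non-contractible cluster meets at least $K/3$ of these boxes, and contributes to $\cA_y$ for each of them. Hence $KN/3\leq\sum_y\cA_y$.

    The vertices $y$ can be split into a bounded number of classes, within each of which the boxes $y+\Lambda_{2s}$ are disjoint. By Lemma~\ref{l:decouple}(1) and H\"older's inequality, $\phi_L[\exp(c\sum_y\cA_y)]\leq e^{CK^2}$, where $c$ does not depend on $K$. We conclude by taking $K>3b/c$.
\end{proof}

\section{Additivity and stabilisation}
\subsection{Additivity}
Let $B$ be a square of $r\times r$ vertices and $\partial B$ its outermost layer. Using only the edges inside $B$, we define $\pi_B$ to be the partition of $\partial B$ according to connectivity, and
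\[
    h_B:=2\,\#\{\text{clusters not meeting }\partial B\}+\#\{\text{open edges}\}.
\]
Let $\nu_\pi$ be the probability measure on configurations in $B$ proportional to $e^{th_B}\ind_{\pi_B=\pi}$. We set
\[
    \Xi_B:=h_B-\nu_{\pi_B}[h_B],\qquad M_\pi(u):=\nu_\pi[e^{u\Xi_B}]\geq1,\qquad v(r):=r^{-2}\phi[\Xi_B^2].
\]

Given a finite family $\cB$ of disjoint squares, let $\cG$ be generated by the partitions $(\pi_B)_{B\in\cB}$ and the edges which are inside none of the squares. Every cluster either lies in some $B\setminus\partial B$ or can be detected from $\cG$. So on the torus $H-\sum_Bh_B$ is $\cG$-measurable, and likewise for the count of clusters in a planar domain with any boundary condition. It follows that, under $\phi_L$ or $\phi$,
\begin{equation}\label{e:indep}
    \text{given $\cG$, the configurations in the squares are independent with laws $\nu_{\pi_B}$.}
\end{equation}

On $\T_L$ we let $\cB_{L,r}$ be a grid of $\lfloor L/r\rfloor^2$ disjoint squares of side $r$, with $\sigma$-algebra $\cG_{L,r}$, and we define
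\[
    W_{L,r}:=\phi_L[H\mid\cG_{L,r}]=H-\sum_{B\in\cB_{L,r}}\Xi_B.
\]
For fixed $r$ and any function $\chi$ of the configuration in a square of side $r$,
\begin{equation}\label{e:lln}
    L^{-2}\sum_{B\in\cB_{L,r}}\chi(\omega|_B)\longrightarrow r^{-2}\phi[\chi]\qquad\text{in $L^2(\phi_L)$ as }L\to\infty.
\end{equation}
Indeed $\chi$ is a difference of increasing functions, so by Theorem~\ref{t:rsw} its conditional mean given the edges outside a large surrounding box is uniformly close to $\phi[\chi]$.

\begin{proposition}[Additivity]\label{p:additivity}\hfill
    \begin{enumerate}
        \item For every square $B$ of side $r$ and every $u\in\R$, $\phi[\log M_{\pi_B}(u)]\leq Cr^2u^2$.
        \item If $\cB$ is a family of disjoint squares of side $r$ in a square $Q$ of side $R$, then
        \[
            \phi\Big[\Big(\Xi_Q-\sum_{B\in\cB}\Xi_B\Big)^2\Big]=R^2v(R)-\lvert\cB\rvert r^2v(r).
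        \]
        \item As $r\to\infty$, $v(r)\to v:=\sup_rv(r)$, and $0<v\leq\sigma^2$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    By \eqref{e:indep} and Jensen's inequality,
    \[
        \log\frac{Z_{L,L}(t+u)}{Z_{L,L}(t)}=\log\phi_L\Big[e^{uW_{L,r}}\prod_{B\in\cB_{L,r}}M_{\pi_B}(u)\Big]\geq u\phi_L[H]+\sum_{B\in\cB_{L,r}}\phi_L[\log M_{\pi_B}(u)].
    \]
    Dividing by $L^2$ and using \eqref{e:lln} and Lemma~\ref{l:taylor}, we obtain
    \[
        r^{-2}\phi[\log M_{\pi_B}(u)]\leq f(t+u)-f(t)-\rho u.
    \]
    This proves (1). Letting $u\to0$ shows that $v(r)\leq\sigma^2$.

    In (2), both $\pi_Q$ and $h_Q-\sum_Bh_B$ are $\cG$-measurable, and hence so is $\Xi_Q-\sum_B\Xi_B$. By \eqref{e:indep}, this variable and the $\Xi_B$ are mutually orthogonal, which gives the identity.

    Taking $\lvert\cB\rvert=\lfloor R/r\rfloor^2$ in (2) yields $\liminf_Rv(R)\geq v(r)$ for every $r$, so the limit exists. Finally $v(4)>0$, because $h_B$ is not constant on the event that all edges touching $\partial B$ are closed.
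\end{proof}

\subsection{Stabilisation}
We now convert conditional concentration in the plane into insensitivity to a box on the torus. For the rest of this section $m:=\lfloor L/100\rfloor$.

Let $\cB$ be a possibly empty family of disjoint squares in $\T_L$, each of side at most $m$. Given $x\in\T_L$, we identify $Q:=x+\Lambda_{32m}$ with a square in $\Z^2$ and define
\[
    Y:=H-\sum_{B\in\cB}\Xi_B\qquad\text{and}\qquad Y_Q:=\Xi_Q-\sum_{B\in\cB,\,B\subseteq Q}\Xi_B.
\]
The hypothesis below is required only for most values of $\pi_Q$. This is needed because Proposition~\ref{p:additivity}(1) bounds the mean of a logarithm.

\begin{proposition}[Stabilisation]\label{p:stabilisation}
    Let $\lambda,\theta>0$. Suppose that there is a set of partitions $\cP$ such that
    \[
        \phi(\pi_Q\in\cP)\geq1-\delta/2\qquad\text{and}\qquad\phi(\lvert Y_Q\rvert>\lambda\mid\pi_Q=\pi)\leq\theta\quad\text{for all }\pi\in\cP.
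    \]
    Then for every integer $K\geq1$ there is a function $g$ of the edges outside $x+\Lambda_{8m}$ such that
    \[
        \phi_L(\lvert Y-g\rvert>\lambda+4K)\leq(1-\delta)^K+Cq^{2K}\theta.
    \]
\end{proposition}
\begin{proof}
    Let $D_i:=x+\Lambda_{8im}$ for $i=1,2,3$. Write $\alpha$ for the configuration inside $D_1$, and $a$ for the configuration on the edges inside $D_2$ but outside $D_1$. Let $\cA=\cA(a)$ be the number of clusters of $a$ joining $D_1$ to $\partial D_2$.

    \underline{Localisation:} Let $\xi_a$ be the partition of $\partial D_1$ induced by $a$ when $\partial D_2$ is wired, and let $\kappa_a:=\phi_{D_1}^{\xi_a}$. Any other way of making connections outside $D_2$ induces a partition $\xi$ from which $\xi_a$ is obtained by at most $\cA$ mergers. Hence
    \begin{equation}\label{e:merge}
        0\leq k^\xi(\alpha)-k^{\xi_a}(\alpha)\leq\cA\qquad\text{and}\qquad q^{-\cA}\kappa_a\leq\phi_{D_1}^\xi\leq q^{\cA}\kappa_a.
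    \end{equation}
    Define
    \[
        U=U(\alpha,a):=h_{D_2}-\sum_{B\in\cB,\,B\cap D_1\neq\emptyset}\Xi_B.
    \]
    With the edges outside $D_1$ fixed, each of $H$, $h_Q$ and $h_{D_2}$ equals $2k^\xi(\alpha)+\lvert\alpha\rvert$ plus a constant, for an appropriate such $\xi$. So by \eqref{e:merge} there are functions $\gamma$ and $\gamma'$ of the edges outside $D_1$ with
    \begin{equation}\label{e:local}
        \lvert Y-U-\gamma\rvert\leq2\cA\qquad\text{and}\qquad\lvert Y_Q+\nu_{\pi_Q}[h_Q]-U-\gamma'\rvert\leq2\cA.
    \end{equation}
    Let $b(a):=\min_{z\in\R}\kappa_a(\lvert U-z\rvert>\lambda+2K)$, and let $z(a)$ attain the minimum.

    \underline{The plane:} Consider the event $\cE:=\{D_3\nleftrightarrow\partial Q\}\cap\{\pi_Q\in\cP\}$. When $D_3\nleftrightarrow\partial Q$, the partition $\pi_Q$ is determined by the edges outside $D_3$, so $\cE$ depends only on these edges. By Lemma~\ref{l:decouple}(1), $\phi(\cE)\geq\delta/2$. By Lemma~\ref{l:decouple}(2) with $S=D_2$ and $s=8m$, it follows that $\phi(\cE\mid a)\geq\delta^3/2$.

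    On $\cE\cap\{\cA\leq K\}$, we may take $z=\nu_{\pi_Q}[h_Q]-\gamma'$ in the definition of $b$. Then \eqref{e:merge} and \eqref{e:local} give
    \[
        b(a)\leq q^K\phi\big(\lvert Y_Q\rvert>\lambda\;\big|\;\text{edges outside }D_1\big).
    \]
    Integrating over $\cE\cap\{\cA\leq K\}$, we find that
    \[
        \frac{\delta^3}{2}\,\phi[b\ind_{\cA\leq K}]\leq q^K\phi(\lvert Y_Q\rvert>\lambda,\;\pi_Q\in\cP)\leq q^K\theta.
    \]

    \underline{The torus:} By Lemma~\ref{l:decouple}(2), the law of $a$ under $\phi_L$ is at most $\delta^{-2}$ times its law under $\phi$. Set $g:=z(a)+\gamma$. Using \eqref{e:merge} and \eqref{e:local} again, and then Lemma~\ref{l:decouple}(1),
    \[
        \phi_L(\lvert Y-g\rvert>\lambda+4K)\leq\phi_L(\cA>K)+q^K\phi_L[b\ind_{\cA\leq K}]\leq(1-\delta)^K+2\delta^{-5}q^{2K}\theta.\qedhere
    \]
\end{proof}

\subsection{Gluing}
The next result applies to any random variable on the torus. We write $\med(Y)$ for a median of $Y$.

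\begin{proposition}[Gluing]\label{p:gluing}
    Let $Y$ be a function of the configuration on $\T_L$ and let $\lambda,\beta>0$. Suppose that for every $x\in\T_L$ there is a function $g$ of the edges outside $x+\Lambda_{8m}$ with $\phi_L(\lvert Y-g\rvert>\lambda)\leq\beta$. Then
    \[
        \phi_L(\lvert Y-\med(Y)\rvert>C\lambda)\leq C\beta.
    \]
\end{proposition}
\begin{proof}
    Cover $\T_L$ by boxes $x_j+\Lambda_m$, $1\leq j\leq J$, where $J$ is bounded independently of $L$. Let $g_j$ be the function associated with $x_j$, and define the decreasing events
    \[
        \cD_j:=\{x_j+\Lambda_m\nleftrightarrow x_j+\partial\Lambda_{2m}\}\qquad\text{and}\qquad\cN_j:=\cD_1\cap\dots\cap\cD_j.
    \]
    On $\cN_J$ every cluster has diameter at most $4m$, and $\phi_L(\cN_J)\geq c_0^J$ by FKG. We first show that $Y$ is almost constant on $\cN_J$, and then remove the events $\cD_j$ one at a time.

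    \underline{Small clusters:} Let $\omega\sim\phi_L$. For $0\leq j\leq J$, let $C_j$ be the set of vertices connected in $\omega$ to $\bigcup_{i>j}(x_i+\Lambda_m)$, and let $G_j$ be the graph induced by the remaining vertices. Thus $G_0$ is empty, $G_J=\T_L$, and $G_{j-1}$ is obtained from $G_j$ by deleting $R_j:=C_{j-1}\setminus C_j$.

    Given $\omega$, sample $\tau_J\sim\phi_L$, and then $\tau_{J-1},\dots,\tau_0$ successively using the coupling \eqref{e:coupling}, so that $\tau_j\sim\phi^0_{G_j}$. Let $\omega^j$ consist of $\tau_j$ together with the open edges of $\omega$ inside $C_j$. By the domain Markov property each $\omega^j$ has law $\phi_L$. Moreover $\omega^0=\omega$ and $\omega^J=\tau_J$ are independent.

    Suppose that $\omega^0$ and $\omega^J$ both belong to $\cN_J$. Every vertex of $R_j$ is connected in $\omega$ to $x_j+\Lambda_m$, so $R_j\subseteq x_j+\Lambda_{2m}$. Since $\tau_j\subseteq\tau_J$, the clusters of $\tau_j$ have diameter at most $4m$. By \eqref{e:coupling}, $\omega^{j-1}$ and $\omega^j$ therefore agree outside $x_j+\Lambda_{8m}$, and so $g_j(\omega^{j-1})=g_j(\omega^j)$. A union bound gives
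    \[
        \mathbb{P}\big(\omega^0,\omega^J\in\cN_J,\;\lvert Y(\omega^0)-Y(\omega^J)\rvert>2J\lambda\big)\leq2J\beta.
    \]
    By independence, there is a number $y$ such that $p_J(2J\lambda)\leq2Jc_0^{-J}\beta$, where
    \[
        p_j(u):=\phi_L(\cN_j\cap\{\lvert Y-y\rvert>u\})
    \]
    and $\cN_0$ is the whole space.

    \underline{General configurations:} Condition on the edges outside $x_j+\Lambda_{8m}$. By FKG and Theorem~\ref{t:rsw}, the conditional probability of $\cN_j$ is at least $c_0$ times that of $\cN_{j-1}$. Since $g_j$ is fixed by the conditioning,
    \begin{align*}
        p_{j-1}(u+2\lambda)&\leq\beta+\phi_L(\cN_{j-1}\cap\{\lvert g_j-y\rvert>u+\lambda\})\\
        &\leq\beta+c_0^{-1}\phi_L(\cN_j\cap\{\lvert g_j-y\rvert>u+\lambda\})\leq\beta+c_0^{-1}(\beta+p_j(u)).
    \end{align*}
    After $J$ steps we obtain $\phi_L(\lvert Y-y\rvert>4J\lambda)\leq C\beta$. If the right-hand side is less than $1/2$ then $\lvert y-\med(Y)\rvert\leq4J\lambda$. Otherwise the statement is trivial after doubling $C$.
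\end{proof}

\section{Limit theorems}
By \eqref{e:euler}, it is enough to prove Theorems~\ref{t:clt} and~\ref{t:conc} with $H$ in place of $\ell$. We write
\[
    X_L:=\frac{H-\phi_L[H]}{L}.
\]

\subsection{Concentration}
\begin{proof}[Proof of Theorem~\ref{t:conc}]
    We apply Proposition~\ref{p:stabilisation} with $\cB$ empty, so that $Y=H$ and $Y_Q=\Xi_Q$. By Proposition~\ref{p:additivity}(1) and Markov's inequality, there is a constant $C_1$ such that, for each $u>0$,
    \[
        \log M_{\pi_Q}(u)+\log M_{\pi_Q}(-u)\leq C_1L^2u^2
    \]
    with $\phi$-probability at least $1-\delta/2$. Given $1\leq y\leq L$, take $u=y/(2C_1L)$. Chernoff's bound verifies the hypothesis of Proposition~\ref{p:stabilisation} with
    \[
        \lambda=yL\qquad\text{and}\qquad\theta=2e^{-y^2/(4C_1)}.
    \]
    Choose $K=\lceil\epsilon y^2\rceil$, where $\epsilon>0$ is small enough that $q^{2K}\theta\leq Ce^{-cy^2}$. Since $K\leq CyL$, Proposition~\ref{p:gluing} gives
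    \[
        \phi_L(\lvert H-\med(H)\rvert>CyL)\leq Ce^{-cy^2}.
    \]
    This extends to $y>L$ because the range of $H$ has length at most $2L^2$. Integrating shows that the mean and median differ by at most $CL$. Small values of $y$ and $L$ are covered by adjusting the constants.
\end{proof}

\subsection{Central limit theorem}
We prove convergence jointly with any quantity determined by the large-scale connections, as this is needed to identify the variance.

\begin{proposition}\label{p:mgf}
    Let $\Psi_L$ be random variables on $\T_L$ such that $\sup_L\phi_L[\Psi_L^2]<\infty$ and $\Psi_L$ is $\cG_{L,r}$-measurable for every $r\leq L/2$. Then for every $s\in\R$, as $L\to\infty$,
    \[
        \phi_L[\Psi_Le^{sX_L}]-\phi_L[\Psi_L]\,e^{vs^2/2}\longrightarrow0.
    \]
\end{proposition}
\begin{proof}
    Decompose $X_L=S_{L,r}+w_{L,r}$, where
    \[
        S_{L,r}:=L^{-1}\sum_{B\in\cB_{L,r}}\Xi_B\qquad\text{and}\qquad w_{L,r}:=\frac{W_{L,r}-\phi_L[H]}{L}=\phi_L[X_L\mid\cG_{L,r}].
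    \]
    By Theorem~\ref{t:conc}, conditional Jensen and Cauchy--Schwarz, all exponential moments of these three variables are bounded uniformly in $L$ and $r$.

    \underline{Large scales:} We apply Proposition~\ref{p:stabilisation} with $\cB=\cB_{L,r}$, so that $Y=W_{L,r}$. The squares of $\cB$ contained in $Q$ cover all but $O(rL)$ of its vertices. Hence by Proposition~\ref{p:additivity},
    \[
        \phi[Y_Q^2]\leq(v-v(r)+o(1))L^2\qquad\text{as }L\to\infty,
    \]
    uniformly in the centre of $Q$. By Markov's and Chebyshev's inequalities, the hypothesis of Proposition~\ref{p:stabilisation} holds with $\lambda=\epsilon L$ and $\theta=C\epsilon^{-2}(v-v(r)+o(1))$, for any $\epsilon>0$. Proposition~\ref{p:gluing} then shows that for every $K\geq1$,
    \[
        \limsup_{L\to\infty}\phi_L\big(\lvert w_{L,r}-\med(w_{L,r})\rvert>C\epsilon\big)\leq C(1-\delta)^K+Cq^{2K}\epsilon^{-2}(v-v(r)).
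    \]
    We let $r\to\infty$ and then $K\to\infty$. Since $w_{L,r}$ is centred and has bounded fourth moment, we deduce that $\lim_r\limsup_L\phi_L[w_{L,r}^2]=0$. By uniform integrability,
    \begin{equation}\label{e:approx}
        \lim_{r\to\infty}\limsup_{L\to\infty}\phi_L\big[(e^{sX_L}-e^{sS_{L,r}})^2\big]=0.
    \end{equation}

    \underline{Small scales:} For fixed $r$ the variables $\Xi_B$ are bounded. So by \eqref{e:indep} and \eqref{e:lln},
    \[
        \phi_L[e^{sS_{L,r}}\mid\cG_{L,r}]=\prod_{B\in\cB_{L,r}}M_{\pi_B}(s/L)=\exp\Big(\frac{s^2}{2L^2}\sum_{B\in\cB_{L,r}}\nu_{\pi_B}[\Xi_B^2]+O(L^{-1})\Big)
    \]
    is bounded and converges to $e^{v(r)s^2/2}$ in $L^2(\phi_L)$. Therefore
    \[
        \phi_L[\Psi_Le^{sS_{L,r}}]-\phi_L[\Psi_L]\,e^{v(r)s^2/2}\longrightarrow0.
    \]
    Combining this with \eqref{e:approx}, Cauchy--Schwarz and $v(r)\to v$ completes the proof.
\end{proof}

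\subsection{Mean and variance asymptotics}
\begin{proof}[Proof of Theorem~\ref{t:clt}]
    Taking $\Psi_L=1$ in Proposition~\ref{p:mgf} shows that the moment generating function of $X_L$ converges to that of $\cN(0,v)$. This implies convergence in distribution and convergence of moments. Since $0<v\leq\sigma^2$, it remains to show that $v\geq\sigma^2$ and that
    \[
        b_L:=\frac{\rho L^2-\phi_L[H]}{L}\longrightarrow0.
    \]

    Let $\Psi_L:=30^N$, which is bounded in $L^2(\phi_L)$ by Lemma~\ref{l:winding}. A non-contractible cycle cannot lie in a square of side $r\leq L/2$, and its homotopy class is unchanged if a segment inside such a square is replaced by another with the same endpoints. So $N$ is $\cG_{L,r}$-measurable, and Proposition~\ref{p:mgf} applies to $\Psi_L$.

    Fix $s\in\R$ and let $u:=t+s/L$, so that $\lvert u\rvert\leq1$ for large $L$. By \eqref{e:euler}, \eqref{e:bkw} and the bounds $\ell_{\mathrm{nc}}\leq2N$ and $(2e)^2<30$,
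    \[
        Z^{\mathrm{6V}}_{L,L}(u)\leq e^2\sum_\omega e^{uH(\omega)}\Psi_L(\omega)=e^2\,Z_{L,L}(t)\,e^{s\phi_L[H]/L}\,\phi_L[\Psi_Le^{sX_L}].
    \]
    We take logarithms and apply both parts of Lemma~\ref{l:finite_size}, together with Proposition~\ref{p:mgf}. This gives
    \[
        L^2\big(f(t+s/L)-f(t)\big)\leq\frac{s\,\phi_L[H]}{L}+\frac{vs^2}{2}+C+o(1),
    \]
    where $C$ does not depend on $s$. By \eqref{e:taylor}, the left-hand side is $s\rho L+\sigma^2s^2/2+o(1)$. Hence
    \[
        \limsup_{L\to\infty}\,(sb_L)\leq C-\frac{(\sigma^2-v)s^2}{2}\qquad\text{for every }s\in\R.
    \]
    Adding the inequalities for $s$ and $-s$ yields $(\sigma^2-v)s^2\leq2C$ for all $s$, so $v=\sigma^2$. The same inequality now gives $\limsup_L\lvert b_L\rvert\leq C/\lvert s\rvert$ for every $s\neq0$, and therefore $b_L\to0$.
\end{proof}

\end{document}
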